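\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs,enumerate}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lcm}{lcm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Promotion on two-row tableaux]{The orbits of promotion on two-row tableaux using rigged configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the length of the promotion orbit of every semistandard tableau, straight or skew, with at most two rows.
For standard tableaux we also determine the whole cycle type.
The proofs treat promotion as a soliton cellular automaton on a circle and linearize it by a cyclic version of rigged configurations.
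\end{abstract}

\maketitle

\section{Introduction}

Promotion is a permutation of the Young tableaux of a given shape that goes back to Sch\"utzenberger~\cite{Sch72}.
On rectangular tableaux with entries at most $N$, its $N$-th power is the identity.
The orbits there are counted by a cyclic sieving phenomenon~\cite{Rho10}, and the length of an individual orbit is found in~\cite{CKRT25}.
Standard tableaux of staircase shape and of a few shifted shapes also have short orbits~\cite{EG87,Hai92}; see the survey~\cite{Sta09}.

For most other shapes, describing the orbits is an open problem, and the difficulty is already visible with two rows.
The usual example is the shape $(8,6)$.
It has only $1001$ standard tableaux, yet promotion has order $7{,}554{,}844{,}752$ on them (see~\cite{Str17,SW12}).
The closest earlier work that we know is by Pierson~\cite{Pie25}.
She fixes the second row of a standard tableau and lets the first row grow.
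She shows that the orbit length is generically a monic polynomial in the number of cells, whose degree is governed by the runs of consecutive entries in the second row.
She also proves cyclic sieving when all these runs have equal length, and treats near-hook shapes.

Long periods of this kind are familiar from soliton cellular automata.
The box-ball system~\cite{TS90} is linearized by the rigged configurations of Kerov, Kirillov, and Reshetikhin~\cite{KKR86}, as was proved in~\cite{KOSTY06}.
Liu and Scrimshaw~\cite{LS17} turned this into a general method.
The combinatorial $R$-matrix acts trivially on rigged configurations, so time evolution only translates the riggings.
Deleting a part of the configuration decouples a smaller system of the same kind, and phase shifts are read from vacancy numbers.
For the box-ball system on a circle, periods were computed in~\cite{KTT06,YYT03}, and boxes of larger capacity were studied in~\cite{KuS08}.

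We apply this method to promotion and settle the problem for two rows.
Theorem~\ref{thm:orbit} gives the exact orbit length of any semistandard tableau of straight or skew two-row shape.
It is a least common denominator obtained from one tridiagonal linear system, and it can be computed in polynomial time.
Theorem~\ref{thm:cycles} lists all the orbits on standard tableaux.
Neither result assumes that the tableau is generic or that a row is long.

The usual rigged configuration cannot be used directly, because promotion does not conserve it.
For instance, promotion exchanges the two standard tableaux of shape $(2,2)$, whose configurations are $(2)$ and $(1,1)$.
We therefore close the tableau up into a chord diagram, where promotion becomes a rotation between two $R$-matrices, and we build a rotation-invariant configuration one column at a time.
The removal of a column plays the role that the removal of a partition plays in~\cite{LS17}.
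It is a version of the $10$-elimination of~\cite{YYT03}, which was related to rigged configurations in~\cite{KiS09}.
The idea of extending riggings quasi-periodically comes from~\cite{KTT06}.
All the properties that we need of the cyclic construction are proved below.

Section~\ref{sec:background} recalls promotion and the $R$-matrix and relates the two.
Section~\ref{sec:solitons} constructs the decoupling map and the riggings.
The main theorems are proved in Section~\ref{sec:main}.
Section~\ref{sec:summary} reviews their scope and works out the shape $(8,6)$.

\section{Background}
\label{sec:background}

\subsection{Promotion}

Let $\lambda/\mu$ be a skew shape with at most two rows.
After removing the full columns of $\mu$, we have $\mu=(c)$ with $c\geq0$.
Put $d=\lambda_1-\lambda_2$.
Let $T$ be a semistandard tableau of shape $\lambda/\mu$ with entries in $\{1,\dotsc,N\}$ and content $\alpha=(\alpha_1,\dotsc,\alpha_N)$.
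Its \defn{promotion} $\pr T$ is obtained by erasing the entries $1$, sliding the other entries into these cells by jeu de taquin, lowering every entry by one, and writing $N$ in the vacated cells.
Equivalently~\cite{Gan80},
\begin{equation}
\label{eq:BK}
\pr=\beta_{N-1}\dotsm\beta_2\beta_1,
\end{equation}
where $\beta_i$ is the Bender--Knuth involution on the entries $i$ and $i+1$.

\subsection{Diagrams and the combinatorial $R$-matrix}

A \defn{diagram} consists of points on a circle, divided into consecutive \defn{blocks} $A_1,\dotsc,A_L$, together with a noncrossing perfect matching of the points in which no chord has both ends in one block.
Blocks may be empty.
The gap between $A_L$ and $A_1$ is the \defn{root}.

Suppose that a block $B$ follows a block $A$, with at most empty blocks between them, and that they share $H$ chords.
The points enclosed by such a chord must be matched with one another.
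Hence these chords are nested, and they join the last $H$ points of $A$ to the first $H$ points of $B$.
The remaining points of $A\cup B$ are called \defn{outer}.

We use two kinds of moves.
The \defn{rotation} $\rho$ renumbers the blocks so that the first becomes the last.
For $1\leq i<L$, the move $R_i$ exchanges the sizes of $A=A_i$ and $B=A_{i+1}$ as follows.
Remove the $H$ shared chords, cut the sequence of outer points after its first $|B|-H$ terms, and insert $H$ nested chords across the cut.
This is an involution, and it does not change the diagram when $|A|=|B|$.

Starting from the root, write $1$ at the first end of each chord and $2$ at the second.
A block of size $s$ then becomes an element of the Kirillov--Reshetikhin crystal $B^{1,s}$ of type $A_1^{(1)}$, and diagrams become classically highest weight elements of weight zero.
The move $R_i$ becomes the combinatorial $R$-matrix, so it satisfies $R_iR_{i+1}R_i=R_{i+1}R_iR_{i+1}$; see~\cite{NY97}.
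Thus the $R_i$ generate an action of $S_L$.
A permutation that fixes the sequence of sizes also fixes the diagram, because it is a product of conjugates of exchanges of blocks of equal size.

\subsection{Time evolution}

The definition of $R_i$ does not refer to the root, so
\begin{equation}
\label{eq:relations}
\rho R_{i+1}=R_i\rho\quad(1\leq i\leq L-2),\qquad\rho^2R_1=R_{L-1}\rho^2.
\end{equation}
Together with the relations of $S_L$, these present the extended affine symmetric group $\ZZ^L\rtimes S_L$.

Give each block a label, and let $R_i$ exchange the two labels, so that each label keeps its size.
A \defn{motion} is a sequence of moves $R_i$ and $\rho^{\pm1}$.
The \defn{winding} of a label is the number of times it is carried across the root by $\rho$, minus the number of times by $\rho^{-1}$.
The group element of a motion is determined by the windings and the final order of the labels.
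For $t\in\ZZ^L$, the \defn{time evolution} $Y^t$ is the element that has windings $t$ and restores the order of the labels.
We write $|t|=\sum_it_i$.
Empty blocks have no effect on the other blocks under any move, so they may be discarded when deciding whether $Y^tx=x$.

Given a tableau $T$ as above, complete it to a $2\times\lambda_1$ rectangle by writing $0$ in the cells of $\mu$ and $N+1$ in the $d$ missing cells.
Its standardization corresponds to the noncrossing matching whose first ends are the entries of the first row.
Group the points into blocks of sizes $(c,\alpha_1,\dotsc,\alpha_N,d)$.
Semistandardness says exactly that no chord lies within a block.
We obtain a bijection $T\mapsto x(T)$ onto the diagrams with these sizes.

\begin{prop}
\label{prop:motion}
We have $x(\pr T)=R_{N+1}\,\rho\,R_1\,x(T)$.
\end{prop}

\begin{proof}
Promotion of a standard two-row rectangle rotates the matching by one point; this is due to White, see~\cite{PPR09}.
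Jeu de taquin commutes with standardization, so promotion of the completed rectangle is $\rho$.
By~\eqref{eq:BK}, we get $\rho=\beta_N\circ\pr\circ\beta_0$.
Both $\beta_0$ and $R_1$ exchange the multiplicities of $0$ and $1$ and leave the other entries in place.
A tableau of straight shape in two letters is determined by its shape and content, so $\beta_0=R_1$.
Turning the rectangle upside down gives $\beta_N=R_{N+1}$.
\end{proof}

\section{Solitons}
\label{sec:solitons}

This section separates a diagram into its solitons of length one and a smaller diagram.

\begin{dfn}
A nonempty block is \defn{linked} to the next nonempty block on the circle if they share a chord, that is, if its last point is matched with the next point.
A diagram with at most two nonempty blocks is \defn{terminal}.
Any other diagram is \defn{closed} if every nonempty block is linked to the next, and \defn{open} otherwise.
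The nonempty blocks of an open diagram $x$ split into maximal linked sequences, called \defn{runs}.
A block is \defn{odd} or \defn{even} according to its place in its run, and empty blocks are never even.
Let $k(x)$ be the number of even blocks.
\end{dfn}

Thus a block is even exactly when the previous nonempty block is odd and linked to it.
An open diagram has $k(x)\geq1$, since some chord joins two neighboring points.
A terminal diagram is determined by its sizes.

\begin{lemma}
\label{lem:parity}
Let $x$ be nonterminal, and let $R_i$ replace the blocks $A,B$ by $A',B'$, in this order.
Then $R_ix$ is open if and only if $x$ is.
In this case all other blocks keep their parity, and the pairs $A,B$ and $A',B'$ contain equally many even blocks.
\end{lemma}

\begin{proof}
This is clear if $A$ or $B$ is empty or if $|A|=|B|$.
Otherwise, let $X$ and $Z$ be the nonempty blocks before $A$ and after $B$; they may coincide.

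Suppose $H<\min(|A|,|B|)$.
The first outer point is the first point of both $A$ and $A'$, and the last outer point is the last point of both $B$ and $B'$.
Hence no link changes.

In the remaining case we may assume $H=|A|<|B|$, since $R_i$ is an involution.
Then $X$ is not linked to $A$, and $B'$ is not linked to $Z$, so both diagrams are open.
In $x$, the block $A$ is odd and $B$ is even.
Therefore $Z$ is odd in both diagrams.
The links from $Z$ around to $X$ do not change, so neither do the parities of those blocks.
Since $A'$ is linked to $B'$, exactly one of them is even.
\end{proof}

The \defn{flux} of a motion of an open diagram is the number of even blocks carried across the root by $\rho$, minus the number carried by $\rho^{-1}$.
By Lemma~\ref{lem:parity}, the two sides of each relation in~\eqref{eq:relations} have the same flux.
So the flux depends only on the initial diagram and the group element.

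We now define the decoupling map.

\begin{dfn}[Pruning]
Let $x$ be a diagram with $L\geq3$ blocks, all nonempty.
If $x$ is closed, form $\bar x$ by deleting the chord at the last point of every block.
If $x$ is open, form $\bar x$ in two steps.
\begin{enumerate}[(1)]
\item Delete the chord at the first point of every even block.
\item In every run of odd length, detach the last point of the last block and make it a new block, placed directly after that block.
\end{enumerate}
The new blocks are called \defn{letters}.
The other $L$ blocks, some of which may now be empty, are called \defn{old}.
\end{dfn}

In the closed case each block loses two points, and the number of letters is $p=0$.
In the open case each block loses one point, and $p=L-2k(x)$.
If $p>0$, then:
\begin{enumerate}[(P1)]
\item the two neighbors of a letter are old blocks that share no chord with it;
\item between consecutive letters there is an odd number of old blocks, say $B_1,\dotsc,B_{2h+1}$, and the deleted chords joined $B_{2a-1}$ to $B_{2a}$ for $1\leq a\leq h$.
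\end{enumerate}
Hence $x$ can be recovered from $\bar x$ and the places of the letters.
A closed diagram can also be recovered from $\bar x$.
An open diagram with $p=0$ can be recovered from $\bar x$ and $e(x)$, where $e(x)=1$ if the first block is even and $e(x)=0$ otherwise.

A \defn{marked diagram} is any diagram in which $p\geq1$ blocks of size one are designated as letters and the other $L\geq3$ blocks as old.
It cannot be closed.
If it is terminal, then it has a single chord, and we adopt the following convention.
For $p=2$ the even blocks are the two letters, and for $p=1$ the only even block is the nonempty old block.
The parity statements of Lemma~\ref{lem:parity} then hold trivially, so $k$ and the flux are defined for all marked diagrams.

Let $y$ be a marked diagram with letters $\ell_1,\dotsc,\ell_p$, read from the root.
Put
\[
\phi_j(y)=\#\{\text{old blocks before }\ell_j\}-2\,\#\{\text{even blocks up to and including }\ell_j\},
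\]
and extend this to all $j\in\ZZ$ by $\phi_{j+p}=\phi_j+L-2k(y)$.
A motion is \defn{admissible} if it never exchanges two letters.
Suppose an admissible motion takes $y$ to $y'$, and has total winding $\omega$ on the old blocks, total winding $u$ on the letters, and flux $\bar\kappa$.
Its \defn{phases} are
\begin{equation}
\label{eq:phase}
\psi_j=\phi_{j-u}(y')+\omega-2\bar\kappa\qquad(j\in\ZZ).
\end{equation}
Thus $\psi_j$ follows the letter $\ell_j$ and is measured from the original root.
We say that the motion \defn{preserves phases} if $\psi_j=\phi_j(y)$ for all $j$.

\begin{lemma}
\label{lem:phase}
Rotations and exchanges of two old blocks do not change the phases.
Moving $\ell_j$ forward past an old block $A$ changes $\psi_i$ only for $i\equiv j\pmod p$.
The change is $-1$ if $\ell_j$ and $A$ share a chord, and $+1$ otherwise.
\end{lemma}

\begin{proof}
For a rotation, the change in $\phi$ is cancelled by the changes in $u$, $\omega$ and $\bar\kappa$ in~\eqref{eq:phase}.
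By Lemma~\ref{lem:parity}, an exchange does not affect a letter outside the exchanged pair.
The same lemma shows that the change for $\ell_j$ is $-1$ if $A$ is even and $+1$ otherwise.
Suppose the diagram is open.
If $\ell_j$ and $A$ share a chord, then $\ell_j$ starts a run because it has only one point, so $A$ is even.
If they do not, then $A$ is empty or starts a run.
In the terminal case the same equivalence follows from our convention.
\end{proof}

\begin{lemma}
\label{lem:gaps}
Let $x$ be open with $p>0$.
Then $\phi_{j+1}(\bar x)-\phi_j(\bar x)=1+2g_j$ for integers $g_j\geq0$.
They satisfy $g_{j+p}=g_j$, and $m:=g_1+\dotsb+g_p$ equals $k(x)-k(\bar x)$.
\end{lemma}

\begin{proof}
In the notation of (P2), we must show that at most $h$ of the blocks $B_1,\dotsc,B_{2h+1},\ell_{j+1}$ are even in $\bar x$.
Observe first that we cannot have $h=0$ with $B_1$ empty and $\ell_j$ matched to $\ell_{j+1}$.
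Indeed, the block of $x$ containing $\ell_j$ would then be linked to the next one, whereas it ends a run.

If $\bar x$ is terminal, then exactly one of the listed blocks is even.
We have $h\geq1$, by the observation if $p=2$ and because $2h+1=L$ if $p=1$.

Let $\bar x$ be open.
Adjacent blocks are never both even, and $B_1$ is not even by (P1).
So $h+1$ even blocks would have to be $B_2,B_4,\dotsc,B_{2h},\ell_{j+1}$.
By (P1), the block $B_{2h+1}$ would then be empty, and the previous nonempty block would be odd and linked to $\ell_{j+1}$.
For $h\geq1$ that block is the even block $B_{2h}$, and for $h=0$ this contradicts the observation.

Summing over a period gives $p+2m=L-2k(\bar x)$, which is the formula for $m$.
\end{proof}

We regard $x$ as having $m$ solitons of length one, of which $g_j$ have \defn{rigging} $j$.
The next result is the cyclic counterpart of the $R$-invariance of rigged configurations.

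\begin{prop}
\label{prop:lift}
Let $x$ be nonterminal without empty blocks, and let $w$ be a motion of total winding $\omega$.
There is a motion $\bar w$ from $\bar x$ to $\overline{wx}$ that gives the old labels the same windings and the same final order as $w$ does.
If $p>0$, then $\bar w$ is admissible and preserves phases.
If $x$ is open, then
\begin{equation}
\label{eq:flux}
\omega=u+2\kappa+e(wx)-e(x),
\end{equation}
where $\kappa$ is the flux of $w$ and $u$ is the total winding of the letters under $\bar w$.
\end{prop}

\begin{proof}
All the assertions are stable under composition and inversion, so we consider a single move.

Lift $\rho$ by rotating the first old block, together with the letter after it if there is one.
Such a letter is present exactly when the first two blocks of $x$ are odd.
So in the open case $u=1-e(x)-e(\rho x)$ and $\kappa=e(x)$, which gives~\eqref{eq:flux}.

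Now let $w=R_i$, and keep the notation of Lemma~\ref{lem:parity} and its proof.
Bars denote old blocks.
If $x$ is closed, pruning removes one shared chord and the first and last outer points.
This commutes with the exchange.
Assume from now on that $x$ is open.

\emph{Case 1: $|A|=|B|$.}
The diagram $x$ does not change.
Transpose $\bar A$ and $\bar B$, using three exchanges if a letter lies between them.
This fixes the sizes, and hence fixes $\bar x$ and the phases.

\emph{Case 2: $0<H<\min(|A|,|B|)$.}
The runs do not change.
If $B$ is even, pruning deletes one shared chord.
Otherwise $A$ is even, and pruning takes away the first and last outer points.
Either way, $\overline{wx}$ is obtained by exchanging the adjacent blocks $\bar A$ and $\bar B$.

\emph{Case 3: $H=0$.}
The move only shifts the boundary between $A$ and $B$, and the runs do not change.
The block $B$ is odd and loses its last point.
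If $A$ is even, it loses its first point, and we again exchange $\bar A$ and $\bar B$.
If $A$ is odd, then $\bar x$ contains consecutive blocks $\bar A,\ell,\bar B$ with no chords among them.
In $\overline{wx}$ the same points are grouped with the first and third sizes exchanged.
Move $\ell$ forward past $\bar B$, exchange the old blocks, and move $\ell$ back one place.
By Lemma~\ref{lem:phase}, its phase changes by $1-1=0$.

\emph{Case 4: $H=|A|<|B|$, or the inverse move.}
Here $A$ is odd and $B$ is even.
If $A'$ is odd, then no parity changes, pruning deletes one shared chord, and we exchange $\bar A$ and $\bar B$.

Suppose $A'$ is even.
Then $X$ is odd, and its last point is matched with the first outer point.
In $\bar x$, the block $\bar X$ is followed by $\ell,\bar A,\bar B$, and all points of $\ell$ and $\bar A$ are matched into $\bar B$.
In $\overline{wx}$, it is followed by $\bar A',\bar B',\ell$, and all points of $\bar B'$ and $\ell$ are matched into $\bar A'$.
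In both diagrams, the other points of these three blocks are the outer points except the first.
To pass from one to the other, move $\ell$ forward past $\bar A$ and then past $\bar B$, and exchange the old blocks.
The letter shares a chord with the block it passes only at the second step, so its phase changes by $1-1=0$.
If $i=1$, we must first bring $\ell$ across the root by $\rho^{-1}$.
Then $u=-1$, while $e$ changes from $0$ to $1$, in agreement with~\eqref{eq:flux}.

Apart from this last move and its inverse, every exchange has $u=0$ and leaves $e$ unchanged.
\end{proof}

A \defn{slide} is an admissible motion that neither exchanges two old blocks nor carries an old block across the root.
We next show that the phases determine where the letters sit.

\begin{prop}
\label{prop:slide}
Let $y$ be a marked diagram.
Let $(v_j)_{j\in\ZZ}$ be integers such that every $v_{j+1}-v_j$ is positive and odd, and $v_{j+p}=v_j+L-2k(y)$.
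Then exactly one group element is realized by a slide of $y$ that has phases $v_j$ and ends in a marked diagram of the form $\bar x$.
\end{prop}

\begin{proof}
Unroll the circle, and let $i_j$ be the signed number of old blocks between the root and $\ell_j$.
Slides realize exactly the sequences of positions with $i_j\leq i_{j+1}$ and $i_{j+p}=i_j+L$.
The positions determine the group element once we require, as in $\bar x$, that the first block be old.
Two sequences with the same $i_j$ are connected by moving only the other letters.
So by Lemma~\ref{lem:phase}, the phase $\psi_j$ is a function $\Phi_j(i_j)$ of $i_j$ alone.
By definition, $\Phi_j(i)\equiv i\pmod 2$ and $\Phi_{j+p}(i+L)=\Phi_j(i)+L-2k(y)$.

Place $\ell_j$ at position $i$ and the next $p-1$ letters at $i+L$, and move $\ell_j$ forward past all $L$ old blocks.
Each step changes $\Phi_j$ by $\pm1$.
Two consecutive steps cannot both be $-1$, since a letter cannot share a chord with both of its neighbors.
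By Lemma~\ref{lem:parity}, the total change is $L$ minus twice the initial number of even old blocks.
This is at least $L-2k(y)>0$, so $\Phi_j(i)\to\pm\infty$ as $i\to\pm\infty$.
It follows that there is exactly one $i_j$ with
\begin{equation}
\label{eq:ascent}
\bigl(\Phi_j(i_j-1),\,\Phi_j(i_j),\,\Phi_j(i_j+1)\bigr)=(v_j-1,\,v_j,\,v_j+1).
\end{equation}
Namely, $i_j-1$ is the last position at which $\Phi_j<v_j$.
By (P1) and Lemma~\ref{lem:phase}, a slide with the required properties satisfies~\eqref{eq:ascent}.
This proves uniqueness.

For existence, define $i_j$ by~\eqref{eq:ascent}.
Then $i_{j+p}=i_j+L$, and $i_{j+1}-i_j$ is odd.
If $p\geq2$, placing $\ell_j$ and $\ell_{j+1}$ side by side shows that $\Phi_{j+1}(i)\leq\Phi_j(i)$.
Hence $\Phi_{j+1}(i_j)<v_{j+1}$, and so $i_j<i_{j+1}$.
For $p=1$ this inequality is automatic.
Slide the letters to these positions.
Then (P1) holds by~\eqref{eq:ascent}.
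Insert chords as in (P2), and merge each letter into the old block before it.
This gives a diagram $x$ without empty blocks.

A block of $x$ that contains a letter $\ell_j$ is not linked to the next block.
Indeed, by (P1), a link would require $\ell_j$ to be matched to $\ell_{j+1}$ across a single empty old block, and this would give $v_{j+1}-v_j=-1$.
Therefore the even blocks of $x$ are those at the second ends of the inserted chords, and pruning $x$ undoes the construction.
\end{proof}

\section{Promotion using rigged configurations}
\label{sec:main}

We first compare the periods of $x$ with those of $\bar x$.
When $p>0$, let $\pi$ be the least period of the sequence $(g_j)$, which divides $p$.
Let $Y^{t,u}$ denote an admissible motion of $\bar x$ that has windings $t$ on the old blocks, has total winding $u$ on the letters, and returns every old label to its place.
Its group element is unique.
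It differs from a time evolution only by a permutation of the letters, which changes neither the diagram nor the flux.

\begin{prop}
\label{prop:step}
Let $x$ be nonterminal without empty blocks, and let $t\in\ZZ^L$.
\begin{enumerate}[{\rm(1)}]
\item If $x$ is closed, then $Y^tx=x$ if and only if $Y^t\bar x=\bar x$.
\item If $x$ is open and $p=0$, then $Y^tx=x$ if and only if $Y^t\bar x=\bar x$ and $|t|$ is even.
In this case $Y^t$ has flux $|t|/2$ on $x$.
\item If $p>0$, then $Y^tx=x$ if and only if there is $u\in\pi\ZZ$ such that
\begin{equation}
\label{eq:return}
Y^{t,u}\bar x=\bar x\qquad\text{and}\qquad|t|=u\Bigl(1+\frac{2m}{p}\Bigr)+2\bar\kappa,
\end{equation}
where $\bar\kappa$ is the flux of $Y^{t,u}$ on $\bar x$.
In this case $Y^t$ has flux $(|t|-u)/2$ on $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) follow from Proposition~\ref{prop:lift}, because $x$ is determined by $\bar x$ in the first case and by $\bar x$ and $e(x)$ in the second.

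For (3), write $\phi_j=\phi_j(\bar x)$.
By Lemma~\ref{lem:gaps}, the difference $\phi_j-\phi_{j-u}$ is independent of $j$ exactly when $\pi$ divides $u$, and it then equals $u(1+2m/p)$.
So by~\eqref{eq:phase}, the conditions on $u$ say precisely that $Y^{t,u}$ fixes $\bar x$ and preserves phases.

Let $\bar w$ be the lift of $Y^t$ from Proposition~\ref{prop:lift}.
If $Y^tx=x$, then $\bar w=Y^{t,u}$ for some $u$, and this motion fixes $\bar x$ and preserves phases.
Conversely, suppose that some $Y^{t,u}$ has these two properties.
It treats the old labels as $\bar w$ does, so $Y^{t,u}\bar w^{-1}$ is realized by a slide.
This slide takes $\overline{Y^tx}$ to $\bar x$ and preserves phases.
By Proposition~\ref{prop:slide}, it is the identity.
Hence $\bar w=Y^{t,u}$ and $Y^tx=x$.
The flux is given by~\eqref{eq:flux}.
\end{proof}

\begin{dfn}
Let $x_0=x$ be any diagram, and put $p_0=0$.
We prune repeatedly, discarding the empty blocks and forgetting the marking before each step.
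If $x_{j-1}$ is open, put $x_j=\overline{x_{j-1}}$ and let $p_j$ be its number of letters.
When $p_j>0$, also record the numbers $m_j=m$ and $\pi_j=\pi$ of this step.
If $x_{j-1}$ is closed, skip an index: put $x_{j+1}=\overline{x_{j-1}}$ and $p_j=p_{j+1}=0$.
Every step deletes a chord, so we reach a terminal diagram $x_J$.
The numbers $p_j$, together with the riggings found at each step, form the \defn{cyclic rigged configuration} of $x$.
\end{dfn}

If $x$ has block sizes $s_1,\dotsc,s_L$, then $x_j$ has $p_j$ letters and one block of size $s_i-j$ for each $s_i>j$.
When no closed diagram occurs, we get
\[
p_j=\sum_i\min(j,s_i)-2\bigl(k(x_0)+\dotsb+k(x_{j-1})\bigr).
\]
This is the usual formula for the vacancy numbers of a configuration whose columns have lengths $k(x_0),k(x_1),\dotsc$.

Given rational numbers $\tau_1,\tau_2,\dotsc$, consider the following system in the unknowns $u_0,\dotsc,u_J$:
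\begin{equation}
\label{eq:system}
\begin{aligned}
u_j&=0&&\text{if }p_j=0,\\
\Bigl(2+\frac{2m_j}{p_j}\Bigr)u_j-u_{j-1}-u_{j+1}&=\tau_j&&\text{if }p_j>0.
\end{aligned}
\end{equation}
Since $x_J$ is terminal, we have $p_J\leq2$.
In the last equation we set
\begin{equation}
\label{eq:boundary}
u_{J+1}=u_J-\tau_{J+1}\ \text{ if }p_J=1,\qquad u_{J+1}=-u_J\ \text{ if }p_J=2.
\end{equation}
The coefficient matrix of the unknowns with $p_j>0$ is symmetric.
Its quadratic form is at least $\sum_{j=1}^J(u_j-u_{j-1})^2$, which is positive definite because $u_0=0$.
Hence the system has a unique solution.
Define the \defn{frequencies} of $x$ at $\tau$ to be the rational numbers
\begin{equation}
\label{eq:freq}
\frac{u_j}{\pi_j}\quad(p_j>0),\qquad\qquad
\frac12\Bigl(u_{j-1}+\sum_{i\geq j}\tau_i\Bigr)\quad(x_{j-1}\text{ open},\ p_j=0).
\end{equation}
They depend linearly on $\tau$.
Our first main result says that they linearize all time evolutions.

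\begin{thm}
\label{thm:linear}
Let $x$ be a diagram with block sizes $s_1,\dotsc,s_L$, and let $t\in\ZZ^L$.
For $j\geq1$, put $\tau_j=\sum_{i:\,s_i=j}t_i$.
Then $Y^tx=x$ if and only if all frequencies of $x$ at $\tau$ are integers.
\end{thm}

\begin{proof}
If $x$ is terminal, then it is always fixed and has no frequencies.
Otherwise, discard the empty blocks, so that $|t|=\sum_j\tau_j$.
We use induction on $J$, and prove in addition:
\begin{equation}
\label{eq:extra}
\text{if $x$ is open and $Y^tx=x$, then $Y^t$ has flux $(|t|-u_1)/2$.}
\end{equation}

If $x$ is closed, then $u_1=u_2=0$, and the other equations and the frequencies are those of $\bar x$ with indices shifted by two.
If $x$ is open and $p_1=0$, then $u_1=0$, the indices shift by one, and there is one further frequency, namely $|t|/2$.
These cases follow from parts (1) and (2) of Proposition~\ref{prop:step}.

Suppose $p_1>0$ and $\bar x$ is open.
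For the motion $Y^{t,u}$ of $\bar x$, the windings summed by size are $\bar\tau_1=u+\tau_2$ and $\bar\tau_j=\tau_{j+1}$ for $j\geq2$.
Let $(\bar u_j)$ solve the system of $\bar x$ at $\bar\tau$.
Put $u_0=0$, $u_1=u$, and $u_{j+1}=\bar u_j$ for $j\geq1$.
This turns the system of $\bar x$ into the equations~\eqref{eq:system} with $j\geq2$, and its frequencies into the numbers~\eqref{eq:freq} with $j\geq2$.
By induction, $Y^{t,u}$ fixes $\bar x$ exactly when these numbers are integers, and then
\begin{equation}
\label{eq:kbar}
2\bar\kappa=(|t|-\tau_1+u_1)-u_2.
\end{equation}

Suppose instead that $p_1>0$ and $\bar x$ is terminal, so that $Y^{t,u}$ always fixes $\bar x$.
Put $u_1=u$ and define $u_2$ by~\eqref{eq:boundary}.
If $p_1=1$, then $\bar\kappa=\tau_2=|t|-\tau_1$.
If $p_1=2$, then $\bar\kappa=u$ and $|t|=\tau_1$.
So~\eqref{eq:kbar} holds here too.

Substituting~\eqref{eq:kbar} into the second condition of~\eqref{eq:return} gives
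\[
\Bigl(2+\frac{2m_1}{p_1}\Bigr)u_1-u_2=\tau_1,
\]
which is the remaining equation of~\eqref{eq:system}.
The condition $u\in\pi_1\ZZ$ says that the remaining frequency is an integer.
Part (3) of Proposition~\ref{prop:step} now gives both the theorem and~\eqref{eq:extra}.
\end{proof}

The orbit lengths of promotion follow.

\begin{thm}
\label{thm:orbit}
Let $T$ be a semistandard tableau of straight or skew shape with at most two rows and content $(\alpha_1,\dotsc,\alpha_N)$.
Let $N_0$ be the least period of the content under cyclic shifts, and put $\tau_j=\#\{i\mid\alpha_i=j\}/N$ for $j\geq1$.
Then the length of the promotion orbit of $T$ is the least common multiple of $N_0$ and the denominators of the frequencies of $x(T)$ at $\tau$.
In particular, it can be computed in time polynomial in $N$ and $\lambda_1$.
\end{thm}

\begin{proof}
Promotion shifts the content cyclically, so $\pr^qT=T$ requires $N_0\mid q$.
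Assume this.
By Proposition~\ref{prop:motion}, the motion $\pr^q$ carries the $N$ middle labels across the root in turn, $q$ times in all, and never carries the two end labels.
It restores the sequence of sizes, so it acts on $x(T)$ as the time evolution with the same windings.
Summed by size, these windings are $q\tau_j$.
Now apply Theorem~\ref{thm:linear} and the linearity of the frequencies.

The diagram has $\lambda_1$ chords, so $J\leq\lambda_1$.
Thus the computation needs at most $\lambda_1$ prunings and one rational linear system of that size.
\end{proof}

\begin{ex}
Let $N=5$, and let $T$ have rows $1\,1\,3\,3\,4\,4\,5$ and $2\,2\,5$.
Name each block of $x(T)$ by its entry, so that block $6$ has size $d=4$.
The runs are $(1,2)$, $(3)$ and $(4,5,6)$.
Three prunings lead to a single chord, with
\[
(p_1,p_2,p_3)=(2,4,1),\qquad(m_1,m_2,m_3)=(0,0,1),\qquad\pi_1=\pi_2=\pi_3=1.
\]
Here $\tau_2=1$ and the other $\tau_j$ vanish, so the system is
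\[
2u_1-u_2=0,\qquad2u_2-u_1-u_3=1,\qquad3u_3-u_2=0.
\]
The frequencies are $3/7$, $6/7$ and $2/7$, so the orbit has length $7$.
Indeed, the successive second rows are $225$, $455$, $344$, $233$, $255$, $445$, $334$.
\end{ex}

Our last main result lists the orbits on standard tableaux.
For $n\geq1$, let $\TT(n,c,d)$ be the set of standard tableaux with $n$ cells, at most two rows, and the given values of $c$ and $d$.
Let $L$ be the number of nonzero terms of $(c,1^n,d)$.
The \defn{type} of an orbit is the triple $(r,\kappa,k)$ formed by its length $r$, the flux $\kappa$ of $\pr^r$, and the number $k$ of even blocks.
The diagram is terminal in just two cases, and there we regard the cells as letters.
Thus the single orbit has type $(1,0,1)$ if $n=c+d=1$, and type $(1,1,2)$ if $n=2$ and $c=d=0$.

\begin{thm}
\label{thm:cycles}
Suppose $L\geq3$, and put $c'=\max(c-1,0)$ and $d'=\max(d-1,0)$.
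The orbits of promotion on $\TT(n,c,d)$ are exactly the following.
\begin{enumerate}[{\rm(1)}]
\item If $L$ is even and $c'=d'$, there is one orbit of type $(2,1,L/2)$.
\item Choose $p$ with $1\leq p\leq L-2$ and $p\equiv L\pmod2$.
Choose an orbit on $\TT(p,c',d')$, of type $(r,\kappa,k)$, such that $m=(L-p)/2-k\geq0$.
Choose a sequence of $p$ nonnegative integers with sum $m$, up to cyclic shift, and let $\pi$ be its least period.
Each such choice gives $\gcd(r,\pi)$ orbits of type $(u+2\kappa^*,\kappa^*,k+m)$, where
\[
u=\lcm(r,\pi),\qquad\kappa^*=u\Bigl(\frac mp+\frac\kappa r\Bigr).
\]
\end{enumerate}
\end{thm}

The number of chords decreases at each step, so the recursion determines every cycle type.

\begin{proof}
The diagrams are open, since they have a block of size one.
The number $p$ of letters is constant on orbits by Lemma~\ref{lem:parity}.

If $p=0$, then $L$ is even and $\bar x$ consists of blocks of sizes $c'$ and $d'$ and empty blocks, which forces $c'=d'$.
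Conversely, under these conditions we can insert chords between alternate pairs of blocks in two ways, and in both all runs have even length.
By~\eqref{eq:flux}, promotion exchanges these two diagrams, and $\pr^2$ has flux one.
This gives (1).

Let $p>0$.
For $S\in\TT(p,c',d')$, form a marked diagram $y(S)$ from $x(S)$ by declaring the cells of $S$ to be letters and inserting $n$ empty old blocks directly before them.
We keep the first block only if $c>0$ and the last only if $d>0$, so that there are $L$ old blocks.
For each sequence $v$ as in Proposition~\ref{prop:slide}, that proposition yields a tableau $T(S,v)\in\TT(n,c,d)$.
Every tableau whose pruning has $p$ letters arises in this way, since we can slide these letters together.

Two pairs give the same tableau exactly when they are related by a slide from some $y(S)$ to some $y(S')$.
These slides are the powers of the one that moves the first letter backward, across the root, until it joins the other letters.
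By Proposition~\ref{prop:motion}, this slide takes $S$ to $\pr S$.
Writing $\epsilon(S)$ for its flux, we see from~\eqref{eq:phase} that all identifications are generated by
\begin{equation}
\label{eq:identify}
T(S,v)=T(\pr S,v'),\qquad v'_j=v_{j+1}+2\epsilon(S).
\end{equation}

Up to slides, the lift of promotion carries one empty old block across the root and back to the other empty blocks.
This motion fixes $y(S)$ and has $\omega=1$ and $u=\bar\kappa=0$.
The lift preserves phases, so
\begin{equation}
\label{eq:translate}
\pr T(S,v)=T\bigl(S,(v_j-1)_j\bigr).
\end{equation}

Up to a common translation, $v$ is determined by the numbers $g_j=(v_{j+1}-v_j-1)/2$.
These form an arbitrary $p$-periodic sequence of nonnegative integers with sum $m$ over a period.
Hence the orbits of promotion correspond bijectively to the orbits of $(S,(g_j)_j)\mapsto(\pr S,(g_{j+1})_j)$.
Each choice in (2) gives $\gcd(r,\pi)$ of the latter, all of length $u$.
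Applying~\eqref{eq:identify} $u$ times adds $u(1+2m/p)+2u\kappa/r=u+2\kappa^*$ to every $v_j$.
By~\eqref{eq:translate}, this is the length of the promotion orbit.
Over one period the letters have total winding $u$, so the flux is $\kappa^*$ by~\eqref{eq:flux}.
The number of even blocks is $(L-p)/2=k+m$.
\end{proof}

\section{Summary}
\label{sec:summary}

Theorem~\ref{thm:orbit} covers every content and every straight or skew shape with at most two rows.
Theorem~\ref{thm:cycles} gives the cycle type, and hence the order, of promotion on the standard tableaux of these shapes.
Transposing gives the same results for standard tableaux with at most two columns.
Our proofs rely on chord diagrams, and we make no claim about other shapes.

\begin{ex}
The standard tableaux of shape $(8,6)$ form $\TT(14,0,2)$, and $L=15$.
The diagrams of $\TT(p,0,1)$ are the noncrossing matchings of $p+1$ points, on which promotion acts by rotation.
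Theorem~\ref{thm:cycles} gives the following list.
\[
\begin{array}{ccccc}
\toprule
p&(r,\kappa,k)&m&\text{number of orbits}&\text{length}\\
\midrule
1&(1,0,1)&6&1&13\\
3&(2,1,2)&4&5&28\\
5&(3,1,2)&3&7&43\\
5&(2,1,3)&2&3&28\\
7&(4,1,2)&2&4&58\\
7&(8,3,3)&1&1&114\\
7&(2,1,4)&0&1&4\\
9&(5,1,2)&1&1&73\\
9&(10,3,3)\text{ twice}&0&2&16\\
11&(6,1,2)&0&1&8\\
\bottomrule
\end{array}
\]
These orbits contain $1001$ tableaux in total.
The least common multiple of their lengths is
\[
2^4\cdot3\cdot7\cdot13\cdot19\cdot29\cdot43\cdot73=7{,}554{,}844{,}752,
\]
which is the order quoted in the introduction.
\end{ex}

A two-row shape can have exponentially many standard tableaux, but its orbits are always subexponential.

\begin{cor}
Every promotion orbit of standard tableaux of a straight two-row shape with $n$ cells has length at most $2(3n+3)^{2\sqrt{2n}+1}$.
\end{cor}

\begin{proof}
Build the orbit by the recursion of Theorem~\ref{thm:cycles}, starting from an orbit of length at most two.
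Throughout, we have $L\leq n+1$ and $0\leq\kappa\leq r$.
A step inserts $k+m$ chords, and there are at most $n$ chords in all.
The third entry of the type increases strictly at each step with $m>0$, so there are at most $\sqrt{2n}$ such steps.
Each of them multiplies the length by at most $3p+2m\leq3n+3$.
A step with $m=0$ sends $(r,\kappa)$ to $(r+2\kappa,\kappa)$.
Hence each maximal sequence of steps with $m=0$ multiplies the length by at most $2n+1$, and there are at most $\sqrt{2n}+1$ such sequences.
\end{proof}

\end{document}
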